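\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\near}{^{\mathrm{near}}}
\newcommand{\far}{^{\mathrm{far}}}
\newcommand{\bd}{^{\mathrm{bd}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vc}{vc}
\setenumerate{label=(\arabic*),noitemsep}

\title{Simpler Approximation Algorithms\\ for Relay Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relay placement asks for the fewest relays, of range $r\ge1$, that connect a given set of unit-range sensors in the plane. Efrat, Fekete, Mitchell, Polishchuk, and Suomela proved that the \emph{one-tier} version, in which sensors may forward messages, has a $3.11$-approximation algorithm. They also proved that it has no PTAS unless P${}={}$NP, and that the \emph{two-tier} version, in which only relays forward messages, does have a PTAS. We give short proofs of all three results. For one tier, three counting arguments give the ratio $3+\eps$, with no use of the Steiner ratio. For two tiers, a reduction to disk cover and Euclidean Steiner tree replaces the guillotine dynamic program and the discretisation behind it.
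\end{abstract}

\section{Introduction}

Wireless sensors have a short range, and a field of them is usually disconnected. It can be connected by adding \emph{relays}, which reach further but cost more, so one wants to add as few as possible.

An instance consists of a set $V$ of $n$ points in the plane, the \emph{sensors}, and a number $r\ge1$. Relays may be put anywhere, several at one point if desired. Two relays are linked when their distance is at most $r$. A relay is linked to, or \emph{covers}, each sensor at distance at most $1$. In the \emph{one-tier} problem, sensors at distance at most $1$ are linked too, and all sensors must lie in one component of the resulting graph. In the \emph{two-tier} problem, the relays must cover all sensors and must be connected among themselves. In both problems the number of relays is to be minimised.

\subsection{Previous Work}

The one-tier problem with $r=1$ was introduced by Lin and Xue \cite{LX99}. For general $r$, Lloyd and Xue \cite{LX07} obtained the ratio $7$ for one tier and $5+\eps$ for two tiers. Efrat et al.\ \cite{EFMPS} proved the three results that concern us here.

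Their $3.11$-approximation treats small and large ``clouds'' of sensors by different algorithms. Its analysis combines forbidden configurations in a tree of degree at most five with the value $2/\sqrt3$ of the Steiner ratio. The published proof of that value has a gap \cite{IT12}, and recent work treats it as a conjecture \cite{Ke26}. Their PTAS separates sparse from dense instances. For dense instances it moves the relays to the vertices of an iterated circle arrangement, proves a guillotine structure theorem with two kinds of bridges, and runs a dynamic program.

Cohen and Nutov \cite{CN13} obtained $1+\ln4+\eps$ for one tier with $r=1$. They decompose an optimal tree into components with boundedly many terminals, compute the best such components, and run Zelikovsky's relative greedy algorithm on them. Calinescu et al.\ \cite{CGMTXZ} reached $1+\ln 6+\eps<2.8$ for general $r$ along the same lines.\footnote{This description of \cite{CGMTXZ} is from memory. No proof below depends on it.} That ratio is better than ours. Our aim is a more elementary argument, and we need none of those three ingredients.

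\subsection{Contributions}

\begin{itemize}[itemsep=0.5ex]
\item Section~\ref{sec:one} gives a $(3+\eps)$-approximation for one tier, and hence the main result of \cite{EFMPS}. The outline of the algorithm comes from that paper, as does the idea of merging at a price of two relays per cluster. There are two changes. One greedy rule, analysed by charging as for set cover \cite{Chv79}, handles all clouds. And merges of any bounded size are allowed, so that a short induction replaces the Steiner ratio and the case analysis.
\item Section~\ref{sec:hard} proves the inapproximability bound of \cite{EFMPS}. The reduction is theirs, written in coordinates. We replace the normalisation of solutions by a direct count.
\item Section~\ref{sec:two} gives a PTAS for two tiers. Far from the sensors we keep a near-optimal Steiner tree. Near the sensors we replace connectivity by a penalty per component, which makes the problem local.
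\end{itemize}
As in \cite{EFMPS}, long rows of equally spaced relays are output by their endpoints and their number, since a solution can have exponential size.

\section{Blobs, Clouds, and Chains}

A set of relays is \emph{connected} if it is connected by relay--relay links alone. It \emph{touches} a set of sensors if it covers at least one of them. The \emph{chain} between distinct points $p$ and $q$ consists of $1+\lceil |pq|/r\rceil$ equally spaced relays on the segment $pq$, including both ends. It is connected.

Following \cite{EFMPS}, we join sensors at distance at most $1$ and call the components \emph{blobs}. Joining sensors at distance at most $2$ gives the \emph{clouds}. A relay touches at most one cloud. It touches at most five blobs, because among any six points of a unit disk some two are within distance $1$.

We use exact arithmetic and the following standard tool.

\begin{fact}\label{fact:enum}
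For fixed $j$, one can list in polynomial time placements of $j$ relays that realise every possible pattern of relay--relay and relay--sensor links.
\end{fact}

Indeed, the pattern is determined by the signs of $O(n)$ quadratic polynomials in $2j$ variables. When the number of variables is fixed, a point for each realisable sign vector can be found in polynomial time \cite[Chapter~13]{BPR}.

\section{A $(3+\eps)$-Approximation Algorithm for One-Tier Relay Placement}\label{sec:one}

\begin{theorem}\label{thm:one}
For every fixed integer $k\ge1$, one-tier relay placement can be approximated within a factor $3+2/k$ in polynomial time. In particular, $k=20$ gives $3.1<3.11$.
\end{theorem}

\subsection{Overview}

We may assume that there are at least two blobs. The algorithm maintains a partition of $V$ into \emph{clusters}, initially the blobs. Whenever it adds a connected set of relays, it merges the clusters that this set touches. Thus the sensors of a cluster can always communicate.
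\begin{enumerate}
\item While some single relay would touch two or more clusters, add one that touches as many clusters as possible.
\item While some connected set of at most $4k+2$ relays would touch $d\ge2$ clusters using at most $2(d-1)$ relays, add such a set.
\item Join the remaining clusters along a minimum spanning tree, where the weight of a pair is the least size of a connected set of relays touching both.
\end{enumerate}

Steps 1 and 2 take polynomial time by Fact~\ref{fact:enum}. After step 1 the clusters are exactly the clouds, since two sensors at distance at most $2$ are both covered from their midpoint. In step 3, two clusters at distance $\delta>2$ have weight $1+\lceil(\delta-2)/r\rceil$, attained by a chain.

Fix an optimal solution. As in \cite{EFMPS}, call its relays \emph{dark} if they cover a sensor and \emph{light} otherwise. Let there be $a$ dark relays, $b$ light relays, $c$ clouds, and $q$ clusters at the end of step 2. By its definition, step 2 adds at most $2(c-q)$ relays. We now bound the other two steps.

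\subsection{Analysis: Inside the Clouds}

\begin{lemma}\label{lem:greedy}
Step 1 adds at most $3a-2c$ relays.
\end{lemma}

\begin{proof}
Every blob is touched by a dark relay; assign it to one such relay. Consider a cloud that is touched by $a'\ge1$ dark relays and receives $s$ relays in step 1. It suffices to show that $s\le 3a'-2$. This is clear if the cloud is a single blob, so suppose that it is not.

Call a cluster \emph{fresh} if it is a single blob. When a relay merges $d$ clusters of the cloud, charge $2/d$ to each fresh one. Consider the number of relays added to the cloud plus the number of its clusters that are not fresh. This quantity goes from $0$ to $s+1$. A merge of $d\ge2$ clusters, $f$ of them fresh, increases it by $2-(d-f)\le 2f/d$. Hence the total charge is at least $s+1$.

Now let $B_1,\dots,B_g$ be the blobs assigned to a dark relay $z$, listed from the last charged to the first. We have $g\le5$. Just before $B_i$ is charged, $B_1,\dots,B_i$ are all fresh, so $z$ touches at least $\min(i+1,g)$ clusters. By the greedy choice, $B_i$ is charged at most $2/\min(i+1,g)$. The sum of these bounds is largest for $g=5$, when it equals
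\[
 \frac22+\frac23+\frac24+\frac25+\frac25=\frac{89}{30}<3 .
\]
So $s+1<3a'$. Both sides are integers, and therefore $s\le3a'-2$.
\end{proof}

\subsection{Analysis: Between the Clusters}

Take the communication graph of the optimal solution. Contract each of the $q$ clusters, together with the dark relays touching it, to a single node. Let $T$ be a spanning tree of the result. Its nodes are the $q$ clusters and the $b$ light relays, so it has $q+b-1$ edges. Each edge comes from a link between two relays, and an end at a cluster comes from a dark relay touching that cluster.

\begin{lemma}\label{lem:mst}
Step 3 adds at most $3(q-1)+2b$ relays.
\end{lemma}

\begin{proof}
Walk around $T$, starting at a cluster and traversing each edge twice. For each other cluster, take the stretch of the walk that ends at the first visit to it and begins at the preceding visit to any cluster. These $q-1$ stretches do not overlap, and their pairs of ends form a spanning tree on the clusters. A stretch with $e$ edges passes through at most $e-1$ light relays. With a dark relay at each end, these form a connected set touching both clusters, so the pair has weight at most $e+1$. The total weight is at most $2(q+b-1)+(q-1)$.
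\end{proof}

\begin{lemma}\label{lem:few}
We have $q-1\le(1+2/k)\,b$.
\end{lemma}

\begin{proof}
No edge of $T$ joins two clusters, for step 2 could have used the two dark relays behind it. For a set $U$ of light relays, let $x(U)$ be the number of edges of $T$ from $U$ to clusters. Suppose that $U$ forms a subtree of $T$. Then these edges lead to distinct clusters, and
\begin{equation}\label{eq:small}
 x(U)\le |U|+1\qquad\text{if } |U|\le 2k .
\end{equation}
Otherwise $U$ and $|U|+2$ dark relays would form a connected set of $2|U|+2$ relays touching $|U|+2$ clusters, and step 2 would not have stopped.

We show by induction that $x(U)\le(1+2/k)|U|+1$ for every subtree $U$ of light relays. By \eqref{eq:small} we may assume that $|U|>2k$. Root $U$, and let $v$ be a lowest node with at least $k$ proper descendants. The subtree of each child of $v$ has at most $k$ nodes, so some of these subtrees together form a set $W$ with $k\le|W|<2k$. Applying \eqref{eq:small} to $W\cup\{v\}$ gives
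\[
 x(W)\le|W|+2\le(1+2/k)|W| .
\]
Adding the inductive bound for the subtree $U\setminus W$ proves the claim.

Finally, let $U$ range over the components of $T$ with the clusters deleted. Counting the edges of $T$ gives $q+b-1=\sum_U(|U|-1+x(U))$. Thus $q-1=\sum_U(x(U)-1)\le(1+2/k)\,b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By the three lemmas, the number of relays added is at most
\[
 (3a-2c)+2(c-q)+3(q-1)+2b\;<\;3a+(q-1)+2b\;\le\;(3+2/k)(a+b).\qedhere
\]
\end{proof}

\section{Inapproximability of One-Tier Relay Placement}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Approximating one-tier relay placement within a factor $1+1/687$ is NP-hard.
\end{theorem}

Let $G$ be a graph of maximum degree at most $4$, with vertices $1,\dots,\nu$ and edges $e_1,\dots,e_\mu$. Write $\vc(G)$ for the size of a smallest vertex cover. Set $r=12\nu$ and $H=(\nu+2\mu)r$. Consider the four axis-parallel paths
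\[
 (-1,0)\to(-3,0),\qquad (0,1),\qquad (1,0)\to(3,0),\qquad (0,-1)\to(0,-3)\to(6,-3),
\]
each continued vertically upwards from its last point. Give vertex $v$ a copy of them translated by $(12v,0)$, and assign distinct paths of this copy to the edges at $v$. Cut off the two paths of $e_j$ at height $jH$. Put a sensor at each integer point on them, and an \emph{isolated} sensor two units above each of the two upper ends. All these sensors form the \emph{wire} of $e_j$.

Distinct paths are more than $1$ apart. Paths of distinct vertices are at least $3$ apart, and so are all the vertical lines that carry the paths above height $1$. Consequently:
\begin{enumerate}[label=(\roman*)]
\item sensors of different wires are not linked;
\item the edges whose wires are touched by one relay share a vertex;
\item a relay above height $2$ touches at most one wire.
\end{enumerate}
Let $m$ be the optimal number of relays for this instance.

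\begin{lemma}\label{lem:vc}
We have $\vc(G)+2\mu-1\le m\le \vc(G)+2\mu$.
\end{lemma}

\begin{proof}
For the upper bound, put a relay one unit below each isolated sensor. This connects each wire internally. Relays at $(12v,0)$, for all $v$ in a vertex cover, are linked to each other and touch every wire.

For the lower bound, take an optimal solution. Choose a relay covering each isolated sensor. Call these $2\mu$ distinct relays \emph{bound}, and the others \emph{free}. Consider the bipartite graph of wires and components of the relay set, with an edge whenever a component touches a wire. It is connected by (i). Root a spanning tree of it at a wire. We claim that if a component $K$ has $f$ free relays, then the edges of $G$ whose wires are children of $K$ can be covered by $f$ vertices.

If $K$ has no bound relay, this follows from (ii). Suppose that it has one. Since $m\le\nu+2\mu$, the diameter of $K$ is at most $H-r$. So $K$ lies above height $2$, and its bound relays all belong to one wire. By (iii), $K$ touches at most $f+1$ wires, one of which is its parent. This proves the claim. One further vertex covers the edge at the root, so $\vc(G)\le m-2\mu+1$.
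\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Berman and Karpinski \cite[Theorem~3]{BK99} showed the following for every $0<\eps<1/2$. For graphs with $152s$ vertices and maximum degree $4$, it is NP-hard to distinguish $\vc(G)<(78+\eps)s$ from $\vc(G)>(79-\eps)s$. Here $2\mu\le608s$. By Lemma~\ref{lem:vc}, the values of $m$ in the two cases differ by a factor of at least
\[
 1+\frac{(1-2\eps)s-1}{(686+\eps)s},
\]
which exceeds $1+1/687$ when $\eps$ is small and $s$ is large.
\end{proof}

\section{A PTAS for Two-Tier Relay Placement}\label{sec:two}

\begin{theorem}\label{thm:two}
Two-tier relay placement admits a polynomial-time approximation scheme.
\end{theorem}

In this section we rescale so that relays are linked at distance at most $1$ and cover sensors at distance at most $1/r\le1$. A \emph{cover} is a set of relays covering all sensors, and $\kappa(A)$ is the number of components of a relay set $A$. We use two classical results. The second is also used as a black box in \cite{EFMPS}.

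\begin{fact}\label{fact:ptas}
For fixed $\eps>0$ and a finite set of points in the plane, one can compute in polynomial time
\begin{enumerate}[label=(\alph*)]
\item a cover of the points by disks of a given radius, of size at most $1+\eps$ times the minimum \cite{HM85};
\item a Steiner tree of the points, of length at most $1+\eps$ times the minimum \cite{Aro98,Mit99}.
\end{enumerate}
\end{fact}

\subsection{Covers with a Penalty per Component}

The first lemma is an application of the shifting technique of \cite{HM85}. Chen et al.\ \cite{Chen01} gave a related scheme for $r=1$, under a restriction on the edge lengths of the minimum spanning tree.

\begin{lemma}\label{lem:penalty}
Fix $\lambda,\eps>0$, and let $\cost(A)=|A|+\lambda\kappa(A)$. A cover whose cost is at most $1+\eps$ times the minimum can be computed in polynomial time.
\end{lemma}

\begin{proof}
It suffices to reach the factor $1+O(\eps)$. Suppose first that the sensors lie in a square of constant side. Let $Z$ be a unit grid of relays extending one unit beyond the square, and let $\gamma$ be the minimum cost. If $\gamma\le(|Z|+\lambda)/\eps$, Fact~\ref{fact:enum} finds an optimal cover. Otherwise, add $Z$ to the cover from Fact~\ref{fact:ptas}(a), after discarding relays that cover nothing. The result is connected and costs at most $(1+\eps)\gamma+|Z|+\lambda\le(1+2\eps)\gamma$. We run both methods and keep the cheaper cover.

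In general, let $h=\lceil8(1+\lambda)/\eps\rceil$. For $i=0,\dots,h-1$, consider the grid formed by the horizontal and vertical lines with coordinates in $3i+3h\mathbb Z$. Treat the sensors of each half-open cell as above, and take the union of the covers. Return the best of the $h$ results.

Let $A$ be an optimal cover. Call a relay \emph{marginal} for a grid if it is within distance $1$ of a grid line. Each relay is marginal for at most two grids, so some grid has at most $2|A|/h$ marginal relays in $A$. For a cell $Q$ of this grid, the set $A_Q$ of relays of $A$ within distance $1$ of $Q$ covers the sensors in $Q$. A marginal relay belongs to at most four sets $A_Q$, and any other relay to one. A component of $A_Q$ without a marginal relay is a component of $A$. Hence
\[
 \sum_Q\cost(A_Q)\le\cost(A)+4(1+\lambda)\cdot 2|A|/h\le(1+\eps)\cost(A).
\]
As cost is subadditive, our cover costs at most $(1+2\eps)(1+\eps)\cost(A)$.
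\end{proof}

\subsection{Gluing}

Given an integer $t\ge1$, call a point \emph{near} if its distance to $V$ is at most $t$, and \emph{far} otherwise. This splits a relay set $B$ into $B\near$ and $B\far$. The \emph{border} $B\bd$ consists of the relays of $B$ whose distance to $V$ lies in $(t-1,t+1]$. If $B$ is connected, then
\begin{equation}\label{eq:comp}
 \kappa(B\near)\le|B\bd|+1,
\end{equation}
because, unless $B\far$ is empty, each component of $B\near$ contains a neighbour of a far relay.

\begin{lemma}\label{lem:glue}
Let $A$ and $B$ be relay sets, each of which comes within distance $t$ of every sensor. Suppose that $B$ is connected and that every component of $A$ contains a near relay. Then $A\cup B\far$ can be made connected by adding at most $7t\,(\kappa(A)-1+|B\bd|)$ relays.
\end{lemma}

\begin{proof}
For each $x\in B$ within distance $t+1$ of $V$, choose $f(x)\in A$ within distance $2t+1$ of $x$. Join each far relay $x\in B\bd$ to $f(x)$ by a chain. Then, as long as two relays of $A$ at distance at most $4t+3$ lie in different components, join them by a chain. This happens at most $\kappa(A)-1$ times. Each chain needs at most $4t+3\le7t$ new relays.

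To check connectivity, put $g(x)=f(x)$ for $x\in B\near$ and $g(x)=x$ for $x\in B\far$. If $x,y\in B$ are linked, then $g(x)$ and $g(y)$ are now in the same component. This is clear when both are far. Otherwise both are within distance $t+1$ of $V$, and $f(x)$ and $f(y)$ are within distance $4t+3$ of each other. So $g(B)$, which contains $B\far$, lies in one component. Finally, each near relay of $A$ is within distance $2t$ of some $x\in B\near$, hence within $4t+1$ of $f(x)=g(x)$. So all of $A$ lies in that component too.
\end{proof}

\subsection{The Algorithm}

Fix $0<\eps\le1$. Let $k=\lceil1/\eps\rceil$, and choose a constant $\tau$ with $\sum_{t=2k}^{\tau}1/t\ge14/\eps$. If there is a solution with at most $\tau/\eps$ relays, find an optimal one by Fact~\ref{fact:enum}. Otherwise proceed as follows.
\begin{enumerate}
\item Choose a maximal set $N\subseteq V$ with pairwise distances greater than $2k$.
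\item Compute a Steiner tree of $N$ by Fact~\ref{fact:ptas}(b), and remove Steiner points of degree at most two, so that it has at most $2|N|$ vertices. Let $S$ consist of relays at its vertices and chains along its edges.
\item For each $t=2k,\dots,\tau$, compute a cover $R$ by Lemma~\ref{lem:penalty} with $\lambda=7t$, and discard components that cover no sensor. Make $R\cup S\far$ connected by Lemma~\ref{lem:glue}. Output the smallest of these solutions.
\end{enumerate}
Every sensor is within distance $2k\le t$ of $N\subseteq S\near$, so Lemma~\ref{lem:glue} applies and the output is feasible. The set $S$ consists of $O(n)$ chains. Hence $S\far$ consists of $O(n^2)$ pieces of chains, and $S\bd$ has $O(n^2)$ points. The gluing inspects only $R$ and $S\bd$, so the running time is polynomial.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $X$ be an optimal solution, with $m=|X|>\tau/\eps$. We first note that $|N|\le\eps m$. This is clear if $|N|=1$. Otherwise the disks of radius $k$ around the points of $N$ are disjoint. Each contains at least $k$ relays of $X$, namely the first $k$ on a path from its centre to another point of $N$.

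A connected relay set $Y\supseteq N$ gives a Steiner tree of $N$ of length at most $|Y|$. Also, $|S|$ is at most the length of our tree plus its number of vertices (compare \cite{BRT10}). Therefore
\begin{equation}\label{eq:S}
 |S|\le(1+\eps)|Y|+2\eps m\qquad\text{for every connected }Y\supseteq N .
\end{equation}
Taking $Y=X\cup N$ gives $|S|\le6m$.

\emph{Choice of $t$.} We use a standard averaging over scales. A relay belongs to the border for at most two values of $t$, so the sum of $|S\bd|+|X\bd|$ over all $t$ is at most $14m$. By the choice of $\tau$, some $t\in\{2k,\dots,\tau\}$ satisfies
\begin{equation}\label{eq:t}
 t\,(|S\bd|+|X\bd|)\le\eps m .
\end{equation}
Fix this $t$, and let $R$ be the corresponding cover.

\emph{The far part.} Apply Lemma~\ref{lem:glue} with $A=S\near$ and $B=X$. By \eqref{eq:comp} and \eqref{eq:t}, it gives a connected set $Y\supseteq N$ with $|Y|\le|S\near|+|X\far|+7\eps m\le14m$. Substituting in \eqref{eq:S} and cancelling $|S\near|$, we get
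\[
 |S\far|\le|X\far|+23\eps m .
\]

\emph{The near part.} The set $X\near$ is a cover. By \eqref{eq:comp}, \eqref{eq:t} and $t\le\tau\le\eps m$, its cost is at most $|X\near|+14\eps m$. Hence
\[
 |R|+7t\,\kappa(R)\le(1+\eps)(|X\near|+14\eps m)\le|X\near|+29\eps m .
\]

By Lemma~\ref{lem:glue}, the solution built for this $t$ has at most
\[
 |R|+7t\,\kappa(R)+|S\far|+7t\,|S\bd|\le(1+59\eps)\,m
\]
relays.
\end{proof}

\section{Discussion}

We defined the two-tier problem as in Section~6 of \cite{EFMPS}. The introduction of that paper asks only for a path of relays between each pair of sensors. Given such a solution, one more relay, placed at any sensor, lies in a component that covers all sensors. So the two optima differ by at most one. Since small optima are found exactly by Fact~\ref{fact:enum}, Theorem~\ref{thm:two} holds for both definitions.

Our algorithms enumerate configurations of constant size, so their running times are polynomials of high degree. They do not replace the $O(n\log n)$-time $6.73$-approximation of \cite{EFMPS}. In Theorem~\ref{thm:one}, dark relays are charged exactly $3$, and the excess $2/k$ arises only from cutting long trees in Lemma~\ref{lem:few}. We do not know whether some fixed $k$ already gives the ratio $3$.

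\end{document}
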